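# Halving the genus term in tree-width duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazoit proved that if a graph of tree-width $t$ is 2-cell embedded in a surface of Euler genus $k$, then its dual has tree-width at most $t+k+1$. He proved a corresponding bound for hypergraphs. We prove the bound $\frac12(\sqrt k+\sqrt{3t+9})^2-1$, again with a hypergraph version, and show that the coefficient $\frac12$ of $k$ is optimal. We also find the second-order term: for $t\ll k\ll t^3$, the largest possible tree-width of the dual is $k/2+(1+o(1))\sqrt{kt}$. For $k\gg t^5$ the correction is negative, and the maximum is $k/2-\Theta(k/t)$.

## 1. Introduction

All embeddings are 2-cell embeddings in closed connected surfaces. Loops and multiple edges are allowed. A hypergraph $H$ is embedded by embedding its incidence graph, so each edge is drawn as a star with a *centre*. The dual $H^*$ has a vertex in each face of $H$. Each edge $e$ has a dual edge with the same centre, whose half-edges alternate with those of $e$. We write $\alpha(H^*)$ for the largest number of vertices in an edge of $H^*$. All implied constants are absolute.

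### Previous results

Robertson and Seymour [11] claimed that the tree-widths of a plane graph and its dual differ by at most one. Proofs were given by Lapoire [7], who treated hypergraphs on orientable surfaces, and by Bouchitté, Mazoit and Todinca [2]. The best known general bound is Mazoit's [8, 9]: if $H$ is embedded in a surface of Euler genus $k$, then

$$\operatorname{tw}(H^*)\le\max\{\operatorname{tw}(H)+1+k,\ \alpha(H^*)-1\}.\tag{1}$$

The analogous bound for branch-width, due to Kontogeorgiou et al. [6], also has additive term $k$.

In [9], Mazoit constructs graphs attaining (1), so (1) cannot be improved for all values of the parameters. In those examples the tree-width exceeds the genus. To my knowledge, no better bound was known when the genus is the larger parameter.

### New results

**Theorem 1.** *Let $H$ be a hypergraph embedded in a surface of Euler genus $k$. Let $t\ge\operatorname{tw}(H)$ and $\alpha\ge\max\{2,\alpha(H^*)\}$ be integers, and put $s=t+\alpha+1$. Then:*

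**(a)** $\displaystyle \operatorname{tw}(H^*)+1\le \tfrac12\big(\sqrt k+\sqrt{3s}\big)^2=\frac k2+\sqrt{3ks}+\frac{3s}2$.

**(b)** $\displaystyle \operatorname{tw}(H^*)\le \frac k2+\sqrt{ks}+O\big(k^{1/4}s^{3/4}+s\big)$.

**(c)** *There is an absolute constant $C$ such that, if $k\ge Cs^5$, then* $\displaystyle\operatorname{tw}(H^*)\le \frac k2-\frac{k}{4096\,s}$.

For graphs one takes $s=t+3$. When $k\ge18s$, the right side of (a) is less than $k$, so (a) is strictly stronger than (1). The improvement tends to a factor of two as $k/s\to\infty$.

These bounds have matching lower bounds, already for graphs. Let $f(\Sigma,t)$ be the maximum of $\operatorname{tw}(G^*)$ over all graphs $G$ embedded in $\Sigma$ with $\operatorname{tw}(G)\le t$.

**Theorem 2.** *Let $t\ge1$, and let $\Sigma$ be any surface, orientable or not, of Euler genus $k$.*

**(a)** *If $t\le k\le t^3$, then*
$$f(\Sigma,t)=\frac k2+\sqrt{kt}+O\big(k^{1/4}t^{3/4}+k^{3/4}t^{-1/4}\big).$$
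*The error term is $o(\sqrt{kt})$ when $k/t\to\infty$ and $k/t^3\to0$.*

**(b)** *If $k\ge t^3$, then $|f(\Sigma,t)-k/2|=O(k/t)$.*

**(c)** *There is an absolute constant $C'$ such that, if $k\ge C't^5$, then $f(\Sigma,t)=k/2-\Theta(k/t)$.*

**Corollary 3.** *Every embedded graph satisfies $\operatorname{tw}(G^*)\le k/2+O((\operatorname{tw}(G)+1)^3)$. If $c<1/2$, there is no function $\varphi$ such that $\operatorname{tw}(G^*)\le ck+\varphi(\operatorname{tw}(G))$ always holds.*

The range in which (1) improves must depend on $\alpha$. To see this, let $H^*$ have three edges and $3n$ vertices, with $n$ vertices for each pair of edges, lying in just those two. Its incidence graph, like every connected graph, has a one-face embedding. Here this gives $k=3n-2$ and $\operatorname{tw}(H)=0$, while $\operatorname{tw}(H^*)=k+1$.

### Method

Mazoit uses the same decomposition tree for $H$ and $H^*$. We use the tree structure of $H$ only to cut $H^*$ into connected pieces with small boundary (Section 2). We then arrange the pieces in a new linear order, in which only about half of the shared vertices are needed at any one time (Sections 3 and 4). The lower bound comes from a long grid with random chords (Section 5).

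## 2. Cutting the dual into pieces

Fix $H,k,t,\alpha,s$ as in Theorem 1. We may assume that $E=E(H)$ is nonempty. In Sections 2–4, a *vertex* is a vertex of $H$, and a *face* is a face of $H$, that is, a vertex of $H^*$.

For $A\subseteq E$, let $F(A)$ be the set of faces incident with an edge of $A$, and put
$$\partial A=F(A)\cap F(E\setminus A),\qquad b(A)=|\partial A|.$$
The function $b$ is subadditive, and $b(\{e\})\le|F(\{e\})|\le\alpha$.

Let $I$ be the incidence graph of $H^*$. Let $I[A]$ be its subgraph formed by the centres of the edges in $A$, their dual half-edges, and $F(A)$. Call a nonempty set $A$ *connected* if $I[A]$ is connected. In particular, $E$ is connected.

For a vertex $v$, let $E_v$ be the set of edges incident with $v$. The regions of the embedded graph $I$ correspond to the vertices of $H$. The boundary walk of the region of $v$ visits exactly the centres of the edges in $E_v$. Hence **every $E_v$ is connected**.

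### 2.1 A dimension count

Let $Z(A)$ be the cycle space of $I[A]$ over $\mathbb F_2$. Let $B(A)\subseteq Z(A)$ be spanned by the boundaries of the regions of those $v$ with $E_v\subseteq A$. Put
$$\gamma(A)=\dim Z(A)-\dim B(A)\ge0.$$
Then $\gamma(E)$ is the dimension of the first homology group of the surface over $\mathbb F_2$, so $\gamma(E)=k$.

Let $\mathcal P$ be a partition of $R\subseteq E$. We say that $\mathcal P$ *breaks* $v$ if $E_v\subseteq R$ but no part contains $E_v$. Put
$$\operatorname{ex}(\mathcal P)=\sum_{P\in\mathcal P}|F(P)|-|F(R)|.$$
A face incident with exactly $d\ge1$ parts contributes $d-1$ to $\operatorname{ex}(\mathcal P)$.

**Lemma 4.** *If $\mathcal P$ partitions a connected set $R$ into $p$ connected sets and breaks $x$ vertices, then*
$$\operatorname{ex}(\mathcal P)+\sum_{P\in\mathcal P}\gamma(P)\le\gamma(R)+x+p-1.$$

*Proof.* A connected graph with $n$ nodes and $m$ edges has cycle space of dimension $m-n+1$. The graphs $I[P]$ partition the edges and the centres of $I[R]$. Hence
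$$\dim Z(R)-\sum_P\dim Z(P)=\operatorname{ex}(\mathcal P)-p+1.$$
Also $\dim B(R)\le\sum_P\dim B(P)+x$. Subtracting gives the claim. ∎

### 2.2 Connected splittings

Since $\operatorname{tw}(H)\le t$, there is a chordal graph $\widehat H$ on $V(H)$, with clique number at most $t+1$, in which the ends of each edge of $H$ form a clique. We use Dirac's theorem [3] that any two nonadjacent vertices of a chordal graph are separated by a clique, possibly empty.

Fix a connected set $R$. Call $A\subseteq R$ *good* if either $A=R$, or both $A$ and $R\setminus A$ are connected and the vertices broken by $\{A,R\setminus A\}$ form a clique of $\widehat H$.

The next lemma adapts Mazoit's construction of p-trees [9]. We need it for arbitrary connected subsets of $E$, so we give a full proof.

**Lemma 5.** *Every good set $A$ with $|A|\ge2$ has a partition $A_1,\dots,A_r$, with $r\ge2$, into good sets and singletons such that:*

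1. *The partition $\mathcal Y$ of $R$ formed by the $A_i$, together with $R\setminus A$ if it is nonempty, has at most $\alpha+1$ parts and breaks at most $t+1$ vertices.*
2. *Either $r=2$, or some $A_i$ is a singleton and the sets $F(A_j)$, $j\ne i$, are pairwise disjoint.*

*Proof.* Among the partitions of $A$ into at least two parts, each good or a singleton, choose one with the fewest parts. Let $Y$ be the graph on $\mathcal Y$ in which two parts are adjacent if they are incident with a common face. All parts are connected, so a union of parts is connected exactly when those parts induce a connected subgraph of $Y$. In particular, $Y$ is connected. Minimality gives the following.

> $(*)$ The nodes of $Y$ cannot be split into two connected sets, each with at least two nodes, so that the vertices broken by the corresponding bipartition of $R$ form a clique.

Indeed, otherwise take a side that does not contain the node $R\setminus A$. Its union is a good proper subset of $A$, and it can replace at least two of the $A_i$.

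Let $U$ be the set of vertices broken by $\mathcal Y$. For $x\in U$, let $Y_x$ be the subgraph of $Y$ induced by the parts that meet $E_x$. It is connected and has at least two nodes.

If $x\ne x'$ and $Y_x,Y_{x'}$ share a node $P$, then $xx'$ is an edge of $\widehat H$. If $P=\{e\}$, this holds because $x$ and $x'$ are ends of $e$. Otherwise $P$ is good, and both vertices are broken by $\{P,R\setminus P\}$.

We claim that $U$ is a clique. Suppose that $u,v\in U$ are nonadjacent, and let $K$ be a clique separating them in $\widehat H[U]$. Consider the spanning subgraph of $Y$ whose edges are those of the graphs $Y_x$ with $x\in U\setminus K$. By the previous paragraph, $Y_u$ and $Y_v$ lie in different components of this subgraph.

Contract each component in $Y$, take a spanning tree of the result, and delete an edge of the tree path between these two components. This splits $Y$ into two connected sets, one containing $Y_u$ and the other containing $Y_v$. The corresponding bipartition of $R$ breaks only vertices of $K$, contradicting $(*)$. So $U$ is a clique, and $|U|\le t+1$.

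It now follows from $(*)$ that $Y$ has no two disjoint edges, since they would extend to a split into two connected sets. Thus $Y$ is a triangle or a star.

If $r=2$, then $|\mathcal Y|\le3\le\alpha+1$ and we are done. Let $r\ge3$. If $Y$ were a triangle, then $A=R$ and $A_1\cup A_2$ would be good, contrary to minimality. So $Y$ is a star with at least two leaves. Its central part has disconnected complement in $R$, so that part is neither good nor $R\setminus A$. It is therefore a singleton $\{e\}\subseteq A$. The leaves have pairwise disjoint face sets, each meeting $F(\{e\})$, so there are at most $\alpha$ leaves. ∎

Applying Lemma 5 recursively, starting with $A=R$, gives a rooted tree of connected subsets of $R$ whose leaves are the singletons. Call it a *hierarchy* of $R$.

### 2.3 Gluing decompositions

For $A\subseteq E$, consider the hypergraph on $F(A)$ with edges $F(\{e\})$, $e\in A$. Let $w(A)$ be the least possible maximum bag size of a tree-decomposition of this hypergraph in which some bag contains $\partial A$. Thus $w(E)=\operatorname{tw}(H^*)+1$. We use three elementary facts.

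**(G1)** If $A_1,\dots,A_r$ partition $A$, then $w(A)\le\max\{|\bigcup_i\partial A_i|,\ \max_i w(A_i)\}$.

To see this, attach the decompositions of the $A_i$ to a new bag $\bigcup_i\partial A_i$. This bag contains $\partial A$ and every face shared by two parts.

**(G2)** If $P_1,\dots,P_p$ is an ordered partition of $E$, and
$$X_j=\partial P_j\cup\partial(P_1\cup\dots\cup P_j),$$
then $w(E)\le\max_j\max\{|X_j|,w(P_j)\}$.

A face incident with just one part is in no $X_j$. Any other face is in $X_j$ exactly when $j$ lies between the indices of its first and last parts, inclusive. So we can form a path of bags $X_1,\dots,X_p$ and attach the decomposition of $P_j$ to $X_j$.

**(G3)** If $A\subseteq P$, then $w(A)\le w(P)+b(A)$.

For this, restrict the decomposition of $P$ to $F(A)$ and add $\partial A$ to every bag.

### 2.4 The pieces

**Lemma 6.** *Let $R$ be connected and $\Delta>0$. Let $\beta$ be a nonnegative subadditive function on subsets of $R$, with $\beta(\{e\})\le\Delta$ for all $e\in R$. Then $R$ has a partition $\mathcal P$ into connected sets such that $\beta(P)\le\Delta$ for all $P\in\mathcal P$, and*
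$$\operatorname{ex}(\mathcal P)+\sum_{P\in\mathcal P}\gamma(P)\le\gamma(R)+\frac s\Delta\sum_{P\in\mathcal P}\beta(P).\tag2$$
*If $\beta=b$ and $\Delta\ge2\alpha$, we may also require $w(P)\le3\Delta/2$ for all $P\in\mathcal P$.*

*Proof.* We use induction on $|R|$. Take a hierarchy of $R$. If all its sets $A$ have $\beta(A)\le\Delta$, take $\mathcal P=\{R\}$.

Otherwise let $A$ be an inclusion-minimal set of the hierarchy with $\beta(A)>\Delta$. It is not a singleton. Its children $A_1,\dots,A_r$ satisfy $\beta(A_i)\le\Delta$ and $\sum_i\beta(A_i)>\Delta$. By Lemmas 4 and 5, the associated partition $\mathcal Y$ of $R$ satisfies
$$\operatorname{ex}(\mathcal Y)+\sum_{P\in\mathcal Y}\gamma(P)\le\gamma(R)+(t+1)+\alpha\le\gamma(R)+\frac s\Delta\sum_i\beta(A_i).$$
If $A=R$, take $\mathcal P=\mathcal Y$. Otherwise $R\setminus A$ is connected, and induction gives a partition $\mathcal P'$ of it. Take $\mathcal P=\{A_1,\dots,A_r\}\cup\mathcal P'$. Since $\operatorname{ex}(\mathcal P)=\operatorname{ex}(\mathcal Y)+\operatorname{ex}(\mathcal P')$, adding the two inequalities gives (2).

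Now let $\beta=b$ and $\Delta\ge2\alpha$. Each piece is a set of some hierarchy in which the piece and all its descendants have $b\le\Delta$. Let $A$ be such a set or descendant, with children $A_1,\dots,A_r$.

- If $r=2$, every face of $\partial A_1\cup\partial A_2$ belongs to at least two of $\partial A_1,\partial A_2,\partial A$. So this union has at most $3\Delta/2$ faces.
- Otherwise, Lemma 5(2) gives an edge $e$ with $\bigcup_i\partial A_i\subseteq\partial A\cup F(\{e\})$. This set has at most $\Delta+\alpha\le3\Delta/2$ faces.

Since $w(\{e\})\le\alpha$, repeated use of (G1) finishes the proof. ∎

## 3. Ordering the pieces

Fix a real number $\Delta>2s$. Apply Lemma 6 with $R=E$ and $\beta=b$ to obtain a partition $\mathcal P$ into *pieces*. Put
$$N=\sum_{P\in\mathcal P}b(P),\qquad\Gamma=\sum_{P\in\mathcal P}\gamma(P),\qquad M=\frac{2k\Delta}{\Delta-2s}.$$
A face incident with $d\ge2$ pieces contributes $d$ to $N$ and $d-1\ge d/2$ to $\operatorname{ex}(\mathcal P)$. So (2) gives $N/2+\Gamma\le k+sN/\Delta$. Hence
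$$N\le M-2\Gamma,\qquad\text{and}\qquad b(P)\le\Delta,\quad w(P)\le\tfrac32\Delta\quad\text{for all }P\in\mathcal P.\tag3$$
In each application, $3\Delta/2$ will be at most the bound being proved. We may therefore assume that there are at least two pieces. Then $b(P)>0$ for every piece.

Define a loopless weighted multigraph $Q$ on $\mathcal P$ as follows. For each face incident with $d\ge2$ pieces, add a cycle through those pieces, with every edge of weight $1/2$. For $d=2$ the cycle is a pair of parallel edges. The weighted degree of $P$ is $b(P)$, and the total weight is $N/2$.

For $S\subseteq\mathcal P$, let $c(S)$ be the weight of the edges leaving $S$, and put
$$\operatorname{vol}(S)=\sum_{P\in S}b(P),\qquad\operatorname{in}(S)=\operatorname{vol}(S)-c(S).$$
Thus $\operatorname{in}(S)$ is twice the weight of the edges inside $S$.

Given an ordering $P_1,\dots,P_p$, the *load* of $P_j$ is the weight of the edges that are incident with $P_j$ or join an earlier piece to a later one. This is a weighted form of the vertex congestion studied by Harvey and Wood [5]. The cycle of each face in $X_j$ contains at least two such edges. Likewise, a cycle that crosses a cut does so at least twice. Therefore
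$$|X_j|\le\operatorname{load}(P_j),\qquad b(P_1\cup\dots\cup P_j)\le c(\{P_{j+1},\dots,P_p\}).\tag4$$

**Lemma 7.** *Let $\Lambda>0$, and let $S\subseteq\mathcal P$ satisfy*
$$\operatorname{in}(S)\ge\operatorname{vol}(S)\,(\operatorname{vol}(S)-\Delta)/\Lambda.\tag5$$
*Then $S$ can be ordered so that, whenever it is placed at the end of an ordering of $\mathcal P$:*

- *every member of $S$ has load at most $\Lambda/4+\Delta$;*
- *every final segment $S'$ of $S$ has $c(S')\le(\Lambda+\Delta)^2/(4\Lambda)$.*

*For $S=\mathcal P$, condition (5) holds whenever $\Lambda\ge N-\Delta$, and the first piece may be prescribed.*

*Proof.* We use induction on $|S|$, the empty case being trivial. Write $v=\operatorname{vol}(S)$ and $i=\operatorname{in}(S)$. By (5),
$$c(S)=v-i\le v(\Lambda+\Delta-v)/\Lambda\le(\Lambda+\Delta)^2/(4\Lambda).$$

For $P\in S$, let $a(P)$ be the weight between $P$ and $S\setminus\{P\}$. These numbers sum to $i$, so some $P$ has $a(P)\le b(P)\,i/v$. Put this $P$ first in $S$. Its load is $v-i+a(P)$. If $v\le\Delta$, this is at most $\Delta$. Otherwise it is at most
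$$v-i\,\frac{v-\Delta}v\le\Delta+(v-\Delta)-\frac{(v-\Delta)^2}\Lambda\le\Delta+\frac\Lambda4.$$

It remains to verify (5) for $S\setminus\{P\}$. Put $d=b(P)\le\Delta$. If $v-d\le\Delta$, the right side of (5) for this set is not positive. Otherwise $v>2d$, and
$$\operatorname{in}(S\setminus\{P\})=i-2a(P)\ge i\,\frac{v-2d}v\ge\frac{(v-\Delta)(v-2d)}\Lambda\ge\frac{(v-d)(v-d-\Delta)}\Lambda.$$
The last step holds because the two numerators differ by $d(\Delta-d)\ge0$.

For $S=\mathcal P$ we have $i=v=N$ and $a(P)=b(P)$ for every $P$. This gives the last assertion. ∎

## 4. Proof of Theorem 1

### Part (a)

If $k<3s$, then (1) gives $\operatorname{tw}(H^*)+1\le k+s$. This suffices, because $k/2\le\sqrt{3ks}$.

Let $k\ge3s$. Put $x=\sqrt{4ks/3}$ and $\Delta=2s+x$. Then $M=2k+4ks/x>\Delta$. Apply Lemma 7 to $\mathcal P$ with $\Lambda=M-\Delta$. Every load is at most
$$\frac{M+3\Delta}4=\frac k2+\frac{ks}x+\frac{3x}4+\frac{3s}2=\frac k2+\sqrt{3ks}+\frac{3s}2.$$
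Also $w(P)\le3\Delta/2=3s+\sqrt{3ks}$, which is no larger because $k\ge3s$. Now use (4) and (G2). ∎

### Part (b)

By (a), we may assume that $k/s$ exceeds a sufficiently large absolute constant. Take $\Delta=2s+2\sqrt{ks}$, so that $M=2k+2\sqrt{ks}$. We then have $\Delta\le4\sqrt{ks}\le k/8$. Put
$$W=\frac{M+\Delta}4=\frac k2+\sqrt{ks}+\frac s2.$$

If $\Gamma\ge\Delta$, then by (3) we can apply Lemma 7 to $\mathcal P$ with $\Lambda=M-3\Delta$. All loads are at most $W$, and (4) and (G2) finish the proof.

Suppose that $\Gamma<\Delta$. Apply Lemma 7 to $\mathcal P$ with $\Lambda=M-2\Gamma-\Delta\ge k$, choosing as $P_1$ a piece with the largest value of $\gamma$. Then $\gamma(P_j)\le\Gamma/2$ for $j\ge2$. By (4), for every $j$,
$$b(P_1\cup\dots\cup P_j)\le\frac\Lambda4+\frac\Delta2+\frac{\Delta^2}{4\Lambda}\le W-\frac\Gamma2+4s.\tag6$$

We now subdivide each piece other than $P_1$, so that its whole boundary need not appear in one bag. Put
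$$\rho=\sqrt{s\Delta}=O(k^{1/4}s^{3/4}),$$
and note that $\alpha\le\rho\le\Delta$. Fix $P=P_j$ with $j\ge2$, and put $L=P_1\cup\dots\cup P_{j-1}$.

Assign each face of $\partial P$ to one incident edge of $P$. For $A\subseteq P$, let $\beta(A)$ be the number of faces assigned to edges of $A$. This function is additive, with $\beta(P)\le\Delta$ and $\beta(\{e\})\le\alpha$. Lemma 6, with threshold $\rho$, gives a partition $\mathcal A$ of $P$ such that $\beta(A)\le\rho$ for all $A\in\mathcal A$ and
$$\operatorname{ex}(\mathcal A)\le\gamma(P)+s\Delta/\rho\le\Gamma/2+\rho.$$
Let $T$ be the set of faces incident with at least two members of $\mathcal A$. For $A\in\mathcal A$, every face of $\partial A\setminus T$ lies in $\partial P$ and is assigned to an edge of $A$. Hence
$$|T|\le\Gamma/2+\rho,\qquad|\partial A\setminus T|\le\rho.\tag7$$

For $\mathcal S\subseteq\mathcal A$, put $g(\mathcal S)=|\partial(L\cup\bigcup\mathcal S)\setminus T|$. A face outside $T$ is incident with at most one member of $\mathcal A$. Whether it is counted by $g(\mathcal S)$ depends only on whether that member, if any, belongs to $\mathcal S$. So there are numbers $\phi(A)$ with
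$$g(\mathcal S)=g(\varnothing)+\sum_{A\in\mathcal S}\phi(A).$$
Order $\mathcal A$ by nondecreasing $\phi$. The values of $g$ on initial segments form a convex sequence. By (6), they are all at most
$$\max\{g(\varnothing),g(\mathcal A)\}\le\max\{b(L),b(L\cup P)\}\le W-\Gamma/2+4s.$$

Replace each $P_j$, $j\ge2$, by its ordered subdivision, and apply (G2). The first bag on the path has size $b(P_1)\le\Delta$. By (7), every other bag on the path has size at most
$$(W-\Gamma/2+4s)+(\Gamma/2+\rho)+\rho=W+4s+2\rho.$$
Finally, $w(P_1)\le3\Delta/2$. By (G3) and (7), each new part $A$ has
$$w(A)\le3\Delta/2+\Gamma/2+2\rho\le4\Delta\le k/2.$$
So $w(E)\le W+4s+2\rho$, as required. ∎

### Part (c)

Alon [1] showed that large $d$-regular graphs have bisections cutting only a $\frac12-\Omega(d^{-1/2})$ fraction of the edges. We find a similar cut in $Q$ by the vector method of Räty and Tomon [10], which uses the random hyperplanes of Goemans and Williamson [4]. We then apply Lemma 7 to both sides of the cut.

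Take $\Delta=(64s)^2$ and $\theta=1/(8\sqrt\Delta)=1/(512s)$. By (3),
$$N\le M\le2k(1+4s/\Delta)=2k(1+\theta/2).$$
Choose $C$ so large that $k\ge Cs^5$ implies $80\Delta^{5/2}\le k/4$ and $\Delta\le k/(4096s)$. If $N<160\Delta^{5/2}$, every load in any ordering is at most $N/2\le k/4$, and we are done. So assume that $N\ge160\Delta^{5/2}$.

Each node of $Q$ has at most $d=2\Delta$ distinct neighbours. In $\mathbb R^{\mathcal P}$, with standard basis $(\mathbf e_P)$, put
$$\mathbf x_P=\mathbf e_P+d^{-1/2}\sum_{P'\sim P}\mathbf e_{P'},$$
where the sum is over distinct neighbours. Then $1\le\|\mathbf x_P\|^2\le2$. The cosine $\kappa_{PP'}$ of the angle between $\mathbf x_P$ and $\mathbf x_{P'}$ is nonnegative, and it is at least $d^{-1/2}$ if $P\sim P'$.

Let $\sigma_P$ be the sign of the inner product of $\mathbf x_P$ with one common standard Gaussian vector. A random hyperplane separates two vectors with probability equal to their angle divided by $\pi$. Hence
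$$\tfrac2\pi\kappa_{PP'}\le\mathbb E[\sigma_P\sigma_{P'}]=\tfrac2\pi\arcsin\kappa_{PP'}\le\kappa_{PP'}\le\langle\mathbf x_P,\mathbf x_{P'}\rangle.$$
Put $S=\{P:\sigma_P=1\}$ and $y=\sum_Pb(P)\sigma_P$. The lower estimate gives
$$\mathbb E[4c(S)]\le N\Big(1-\frac2{\pi\sqrt d}\Big)\le N-\frac{0.45N}{\sqrt\Delta}.$$
The adjacency matrix of the simple graph underlying $Q$ has norm at most $d$. So the upper estimate gives
$$\mathbb E[y^2]\le\Big\|\sum_Pb(P)\mathbf x_P\Big\|^2\le(1+\sqrt d)^2\sum_Pb(P)^2\le8\Delta^2N.$$
Since $32\Delta^2\le0.2N/\sqrt\Delta$, some outcome satisfies
$$4c(S)+4y^2/N\le(1-2\theta)N.$$

Fix such an outcome and put $\Lambda=(1-\theta)N$. Each of $S$ and $\mathcal P\setminus S$ has volume of the form $v=(N\pm y)/2$, and
$$\begin{aligned}
\Lambda\,(v-c(S))-v^2&\ge-\Big(v-\frac\Lambda2\Big)^2+\frac{\Lambda\theta N}4+\frac{\Lambda y^2}N\\
&\ge-\frac{\theta^2N^2+y^2}2+\frac{(1-\theta)\theta N^2}4+(1-\theta)y^2\ \ge\ 0,
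\end{aligned}$$
because $\theta\le1/3$. Thus both sets satisfy (5).

Order both sets by Lemma 7. List $S$ in reverse order, followed by $\mathcal P\setminus S$. Reversing an ordering does not change loads, so every load is at most
$$\frac\Lambda4+\Delta\le\frac k2(1-\theta)\Big(1+\frac\theta2\Big)+\Delta\le\frac k2-\frac k{2048s}+\Delta\le\frac k2-\frac k{4096s}.$$
Now use (3), (4) and (G2). ∎

## 5. The lower bound

**Proposition 8.** *There is an absolute constant $C_1$ with the following property. Let $\Sigma$ have Euler genus $k\ge4$, let $t\ge3$ be an integer, and let $0<\lambda<t-2$. Then*
$$f(\Sigma,t)\ge\frac k2+\sqrt{(k-2)(t-2-\lambda)}-t-1-\frac{C_1k}\lambda.$$

We construct the dual graph $D$ by adding chords to a long grid with $t$ rows. The chords are random, except that their ends are kept apart. A balanced separator that cuts across the grid only a few times must then separate more than half of the chords. Each further cut across the grid costs about $t$ vertices.

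We use two standard probabilistic results. Let $\xi_1,\dots,\xi_n$ be independent samples from a probability measure $\mu$. Let $\mathcal B$ be a countable family of measurable sets of VC dimension at most $d$, where $d\ge1$, and put
$$\Phi=\sup_{B\in\mathcal B}\big|\#\{i:\xi_i\in B\}-n\mu(B)\big|.$$
Then:

- $\mathbb E\Phi=O(\sqrt{dn})$, by the VC uniform law of large numbers [12, Section 8.3];
- $\Pr(\Phi>\mathbb E\Phi+u)\le e^{-2u^2/n}$ for $u>0$, by McDiarmid's bounded differences inequality.

*Proof of Proposition 8.* If $\Sigma$ is orientable, put $m=k$. Otherwise let $m$ be the even member of $\{k-2,k-1\}$. Write $m=2n$. Put $h=t-2-\lambda$, and define $\delta\in(0,1/2)$ by
$$\frac{m\delta^2}{1-2\delta}=h.\tag8$$
Regard $[0,1)$ as a circle of length one. Let $\mu$ be the uniform probability measure on the pairs $(x,y)\in[0,1)^2$ at circular distance at least $\delta$. This set of pairs has area $1-2\delta$.

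**Step 1: choosing the chords.** A *$j$-colouring* is a map $\chi:[0,1)\to\{1,2,3\}$ that is constant on each part of some partition into at most $j$ intervals $[a,a')$ with rational endpoints. Put
$$B_\chi=\{(x,y):\chi(x)\ne\chi(y)\}.$$

Any $7j$ points of the square have at most $14j$ coordinates. On these coordinates, the $j$-colourings induce at most
$$3^j\sum_{i\le j}\binom{14j}i\le(42e)^j<2^{7j}$$
patterns. So the sets $B_\chi$ arising from $j$-colourings form a family of VC dimension less than $7j$.

Independently for $i=1,\dots,n$, choose $x_i$ uniformly in $[0,1)$. Then choose $y_i$ and $z_i$ independently and uniformly among the points at circular distance at least $\delta$ from $x_i$. Each of the sequences $(x_i,y_i)_i$ and $(x_i,z_i)_i$ consists of $n$ independent samples from $\mu$.

Apply the two results above to each sequence and each $j$, with $u=\sqrt{2jn}$. The total failure probability is at most $2\sum_{j\ge1}e^{-4j}<1$. We can therefore fix $3n$ distinct points $x_i,y_i,z_i\in(0,1)$ such that, for every $j$ and every $j$-colouring $\chi$,
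$$\#\{i:\chi(x_i)\ne\chi(y_i)\}+\#\{i:\chi(x_i)\ne\chi(z_i)\}\ge m\mu(B_\chi)-C_0\sqrt{jm},\tag9$$
where $C_0$ is absolute.

**Step 2: the embedding.** Choose $\eta>0$ so that the closed intervals of radius $\eta$ about the $3n$ points are disjoint and lie in $(0,1)$. Take a plane grid with $t$ rows and $\ell$ columns. Identify column $a$ with the interval $[(a-1)/\ell,a/\ell)$, and write $[x]$ for the top vertex of the column containing $x$. Choose $\ell$ so large that:

- the columns containing the $5n$ points $x_i,\ x_i\pm\eta,\ y_i,\ z_i$ are pairwise more than $t+m+1$ apart;
- the number $\varepsilon=(t+m+1)/\ell$ satisfies $m\varepsilon\le1-2\delta$.

We add the chords in pairs, as in Xuong's construction of maximum genus embeddings [13]. Before each pair is added, the surface is orientable, and the faces are the squares of the grid together with one *large* face.

For the $i$-th pair, first draw the chord $[x_i][y_i]$ in the large face. This splits that face in two. No other chord ends on the top row between $[x_i-\eta]$ and $[x_i+\eta]$. So the upper corners at these two vertices lie in different new faces. Choose $x_i'\in\{x_i-\eta,x_i+\eta\}$ so that the upper corners at $[x_i']$ and $[z_i]$ lie in different faces. Join these corners by a chord along a new handle. This merges the two faces into one disc and increases the Euler genus by two.

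After $n$ pairs, the Euler genus is $m$. If $\Sigma$ is nonorientable, add $k-m$ loops in the large face, each through a new crosscap. The large face remains a single disc. We obtain a graph $D$ that is 2-cell embedded in $\Sigma$.

Let $G=D^*$. Deleting the vertex of $G$ corresponding to the large face leaves a grid with $t-1$ rows. Hence $\operatorname{tw}(G)\le t$. Since $G^*=D$, we have $f(\Sigma,t)\ge\operatorname{tw}(D)$.

**Step 3: from a separator to a colouring.** The grid has tree-width at most $t$, and each chord adds at most one, so $\operatorname{tw}(D)\le t+m$. By the standard separator property of tree-decompositions, there is a vertex set $X$ with
$$|X|\le\operatorname{tw}(D)+1\le t+m+1$$
such that each component of $D-X$ contains at most half of the vertices of $D$.

Call a column *dirty* if it meets $X$, and *clean* otherwise. Every clean column lies in one component of $D-X$, and each component contains at most $\ell/2$ clean columns. Group the components into at most three colour classes, each containing at most $\ell/2$ clean columns. This is possible by repeatedly merging the two classes with the fewest clean columns while at least four classes remain.

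Give each maximal run of dirty columns the colour of an adjacent clean column. This defines a colouring $\chi$ of $[0,1)$ in which every colour has measure at most $1/2+\varepsilon$. Let $j$ be the number of its maximal constant intervals in $[0,1)$.

Adjacent clean columns have the same colour. So the $j-1$ colour changes occur at distinct dirty runs, each flanked by clean columns of different colours. Such a run contains a vertex of $X$ in each of the $t$ rows. Every other dirty run contains at least one vertex of $X$. By the choice of $\ell$, each run contains at most one end of a chord. Therefore
$$|X|\ge(t-1)(j-1)+\#\{\text{chord ends in dirty columns}\}.$$

A chord joining two clean columns has both ends in the same component of $D-X$. So every chord joining columns of different colours has an end in a dirty column. Also $\chi(x_i')\ne\chi(x_i)$ for at most $j-1$ indices $i$, because the intervals $[x_i-\eta,x_i+\eta]$ are disjoint. With (9), this gives
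$$|X|\ge(t-2)(j-1)+m\mu(B_\chi)-C_0\sqrt{jm}.\tag{10}$$

**Step 4: estimating $\mu(B_\chi)$.** If the colours have measures $a_1,a_2,a_3$, then $B_\chi$ has area
$$1-\sum_i a_i^2\ge1-\max_ia_i\ge\tfrac12-\varepsilon.$$
On the circle, $\chi$ changes colour at no more than $j$ points. So for each $u$, the set of $x$ with $\chi(x)\ne\chi(x+u)$ has measure at most $j|u|$. Integrating over $|u|<\delta$ shows that the part of $B_\chi$ at circular distance less than $\delta$ has area at most $j\delta^2$. By (8) and the choice of $\ell$,
$$m\mu(B_\chi)\ge m\,\frac{1/2-\varepsilon-j\delta^2}{1-2\delta}\ge\frac m2+\frac{m\delta}{1-2\delta}-1-jh\ge\frac m2+\sqrt{mh}-1-jh.$$

Substitute this into (10), and use $t-2-h=\lambda$:
$$\operatorname{tw}(D)\ge|X|-1\ge\frac m2+\sqrt{mh}-t+\lambda j-C_0\sqrt{jm}\ge\frac m2+\sqrt{mh}-t-\frac{C_0^2m}{4\lambda}.$$
Since $k-2\le m\le k$, the proposition follows. ∎

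The graph $G$ can be made simple by subdividing each edge twice. Its tree-width stays at most $t$, and its dual only acquires parallel copies of edges. So the lower bound also holds for simple graphs $G$.

## 6. Proofs of Theorem 2 and Corollary 3

*Upper bounds in Theorem 2.* Use Theorem 1 with $s=t+3\le4t$. For (a), apply Theorem 1(b). When $k\ge t$, we have $s=O(k^{1/4}t^{3/4})$ and
$$\sqrt{ks}-\sqrt{kt}=O(\sqrt{k/t})=O(k^{3/4}t^{-1/4}).$$
For (b), apply Theorem 1(a), noting that $t\le\sqrt{kt}\le k/t$ when $k\ge t^3$. For (c), apply Theorem 1(c).

*Lower bounds in Theorem 2.* Every surface has a one-vertex embedding, so $f(\Sigma,t)\ge0$. This gives all the lower bounds for $t\le4$, after adjusting constants. Let $t\ge5$.

If $t\le k\le t^3$, apply Proposition 8 with $\lambda=\frac12(kt)^{1/4}$. Then $1\le\lambda\le t/2<t-2$, and
$$\sqrt{(k-2)(t-2-\lambda)}\ge\sqrt{kt}\,\Big(1-\frac2k\Big)\Big(1-\frac{2+\lambda}t\Big)\ge\sqrt{kt}-O\big(\lambda\sqrt{k/t}\big).$$
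Both $\lambda\sqrt{k/t}$ and $k/\lambda$ are $O(k^{3/4}t^{-1/4})$, and $t\le k^{1/4}t^{3/4}$. This proves (a).

If $k\ge t^3$, take $\lambda=t/2$. This gives $f(\Sigma,t)\ge k/2-O(k/t)$, which completes (b) and (c). ∎

*Corollary 3.* Put $s=\operatorname{tw}(G)+3$. If $k\ge Cs^5$, Theorem 1(c) gives $\operatorname{tw}(G^*)\le k/2$. Otherwise Theorem 1(a) gives $\operatorname{tw}(G^*)\le k/2+O(s^3)$.

Given $c<1/2$, choose $c'$ with $c<c'<1/2$. By Theorem 2(b), there is a fixed $t$ such that $f(\Sigma,t)\ge c'k$ whenever $k\ge t^3$. Letting $k\to\infty$ rules out every function $\varphi$. ∎

The results above do not determine the exact ratio $k/t$ at which (1) stops being tight. They also leave open where, between $k\asymp t^3$ and $k\asymp t^5$, the quantity $f(\Sigma,t)-k/2$ becomes negative.

## References

1. N. Alon, On the edge-expansion of graphs, *Combin. Probab. Comput.* 6 (1997), 145–152.
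2. V. Bouchitté, F. Mazoit and I. Todinca, Chordal embeddings of planar graphs, *Discrete Math.* 273 (2003), 85–102.
3. G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
4. M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, *J. ACM* 42 (1995), 1115–1145.
5. D. J. Harvey and D. R. Wood, The treewidth of line graphs, *J. Combin. Theory Ser. B* 132 (2018), 157–179.
6. G. Kontogeorgiou, A. Leivaditis, K. I. Psaromiligkos, G. Stamoulis and D. Zoros, Branchwidth is $(1,g)$-self-dual, arXiv:2305.18069.
7. D. Lapoire, Treewidth and duality for planar hypergraphs, manuscript, 1996.
8. F. Mazoit, Tree-width of hypergraphs and surface duality, preliminary version, arXiv:0812.2990.
9. F. Mazoit, Tree-width of hypergraphs and surface duality, *J. Combin. Theory Ser. B* 102 (2012), 671–687; arXiv:1006.3167.
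10. E. Räty and I. Tomon, Bisection width, discrepancy, and eigenvalues of hypergraphs, arXiv:2409.15140.
11. N. Robertson and P. D. Seymour, Graph minors. III. Planar tree-width, *J. Combin. Theory Ser. B* 36 (1984), 49–64.
12. R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
13. N. H. Xuong, How to determine the maximum genus of a graph, *J. Combin. Theory Ser. B* 26 (1979), 217–225.
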